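\documentclass[11pt,oneside,onecolumn]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\ep{\varepsilon}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\cS{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp Mixed Weak Type Inequalities]{Sharp Mixed Weak Type Inequalities for Maximal Operators and Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp dependence on the weights in Sawyer's inequality
$\|Tf/v\|_{L^{1,\infty}(uv)}\le C\|f\|_{L^1(u)}$ for the maximal operator and for Calder\'on--Zygmund operators.
For $u=1$ the constant is linear in $[v]_{A_1}$, which solves the dual $A_1$ problem of Lerner, Ombrosi and P\'erez.
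For $u,v\in A_1$ its optimal order is $[u]_{A_1}^2[v]_{A_1}$.
We also treat $v\in A_p$, rough kernels and multilinear operators.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
Weak type estimates in which a weight acts as a multiplier arise in interpolation with change of measure and in the theory of Muckenhoupt weights.
For a cube $Q\subset\bbR^n$, write $\av{f}_Q=|Q|^{-1}\int_Q f$ and $\av{f}_{r,Q}=\av{|f|^r}_Q^{1/r}$, where $r=\infty$ means the essential supremum.
The Hardy--Littlewood maximal operator is $Mf(x)=\sup_{Q\ni x}\av{|f|}_Q$.
For a weight $v$ and $1\le p<\infty$, let
\[
  [v]_{A_p}:=\sup_Q\av{v}_Q\av{v^{-1}}_{1/(p-1),Q},\qquad
  [v]_{A_\infty}:=\sup_Q\frac{1}{v(Q)}\int_Q M(v\chi_Q).
\]
We have $1\le [v]_{A_\infty}\le C_n[v]_{A_p}$, see \cite{HP}.
By a Calder\'on--Zygmund operator we mean an $L^2$ bounded singular integral whose kernel satisfies the usual size condition and the Dini smoothness condition.
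For $\Omega\in L^1(S^{n-1})$ with mean zero, $T_\Omega$ denotes convolution with $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-n}$.
All inequalities below are stated for bounded functions with compact support.

Following earlier work of Muckenhoupt and Wheeden \cite{MW}, Sawyer \cite{S} proved the mixed weak type inequality
\begin{equation}\label{eq:sawyer}
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\le C\|f\|_{L^1(u)}
\end{equation}
for $T=M$ and $u,v\in A_1(\bbR)$.
Cruz-Uribe, Martell and P\'erez \cite{CMP} extended it to $\bbR^n$ and to singular integrals, and Li, Ombrosi and P\'erez \cite{LiOP} showed that it holds for all $u\in A_1$ and $v\in A_\infty$.

The size of the constant in \eqref{eq:sawyer} is less well understood.
For $v=1$ and a Calder\'on--Zygmund operator $T$, Lerner, Ombrosi and P\'erez \cite{LOP1} obtained the bound $[u]_{A_1}\log(e+[u]_{A_1})$.
Lerner, Nazarov and Ombrosi \cite{LNO} proved that the logarithm is necessary, so the linear bound predicted by the $A_1$ conjecture fails.
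In \cite{LOP2}, Lerner, Ombrosi and P\'erez considered the dual case $u=1$, and proved that
\begin{equation}\label{eq:dual}
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(v)}\le C_{n,T}[v]_{A_1}\log(e+[v]_{A_1})\|f\|_{L^1}.
\end{equation}
Hyt\"onen and P\'erez \cite{HP} replaced $[v]_{A_1}$ by $[v]_{A_\infty}$ inside the logarithm.
The question whether the logarithm can be removed goes back to \cite{LOP2}, and we call it the dual $A_1$ problem.
A positive answer would follow from the dual Muckenhoupt--Wheeden inequality, in which $Tf$ is divided by $Mv$.
However, Os\c{e}kowski \cite{Os} showed that this stronger inequality fails for Haar multipliers.
See \cite{RR} for recent results on its Orlicz and entropy versions.

For general $u,v\in A_1$ and $T=M$, Ombrosi, P\'erez and Recchi \cite{OPR} proved \eqref{eq:sawyer} with the constant $[u]_{A_1}^2[v]_{A_1}^4$, and conjectured that the correct order is $[u]_{A_1}[v]_{A_1}$.
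For $u=1$ they obtained the linear bound for $M$ when $v\in A_1$, and a bound with an additional logarithm when $v\in A_p$.
Caldarelli and Rivera-R\'ios \cite{CRR} gave further quantitative estimates under hypotheses which imply $uv\in A_\infty$.
For the case $uv=1$ we refer to \cite{LLOR}, and for its $L^p$ version to \cite{BYY}.

Our first result solves the dual $A_1$ problem. In contrast with the case $v=1$, there is no logarithm. This remains true for $A_p$ weights and for rough kernels.

\begin{Theorem}\label{thm:m1}
Suppose that $1\le p<\infty$ and $v\in A_p$. Let $T$ be $M$, a Calder\'on--Zygmund operator, the maximal truncation of such an operator, or $T_\Omega$ with $\Omega\in L^q(S^{n-1})$ for some $q>1$. Then
\[
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(v)}\le C_{n,T}\,p\,[v]_{A_p}\|f\|_{L^1}.
\]
The exponent of $[v]_{A_p}$ is sharp for $M$ and for the Riesz transforms.
\end{Theorem}

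For two weights we determine the optimal constant in \eqref{eq:sawyer}. It is larger than the one conjectured in \cite{OPR}.

\begin{Theorem}\label{thm:m2}
Suppose that $1\le p<\infty$, $u\in A_1$ and $v\in A_p$. Let $T$ be $M$, a Calder\'on--Zygmund operator, or the maximal truncation of such an operator. Then
\[
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\le C_{n,T}\,p\,[u]_{A_1}^2[v]_{A_p}\|f\|_{L^1(u)}.
\]
Conversely, let $T$ be $M$ or a Riesz transform. For all $s,t\ge1$ there are weights with $[u]_{A_1}\le C_ns$ and $[v]_{A_1}\le C_nt$ for which the best constant in \eqref{eq:sawyer} is at least $c_ns^2t$.
\end{Theorem}

Theorem~\ref{thm:m2} can be refined by means of the $A_\infty$ constants. Set
\[
  \Phi_p(u,v):=[u]_{A_1}[v]_{A_\infty}\Big(p\,[u]_{A_\infty}+\log^+\frac{[v]_{A_p}}{[v]_{A_\infty}}\Big).
\]

\begin{Theorem}\label{thm:m3}
Under the hypotheses of Theorem~\ref{thm:m2},
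\[
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\le C_{n,T}\,\Phi_p(u,v)\|f\|_{L^1(u)},
\]
and neither of the two terms in $\Phi_p(u,v)$ can be omitted.
For $T=T_\Omega$ with $\Omega\in L^\infty(S^{n-1})$, the inequality holds with the constant $C_n\|\Omega\|_\infty[u]_{A_\infty}\Phi_p(u,v)$.
\end{Theorem}

We do not know whether the extra factor for $T_\Omega$ is needed.

Our argument is multilinear in nature. For $\vec f=(f_1,\cdots,f_m)$, let
$\mathcal M(\vec f)(x)=\sup_{Q\ni x}\prod_{i=1}^m\av{|f_i|}_Q$.
Following \cite{LOPTT}, we write $\vec w\in A_{\vec 1}$ if $\nu=\prod_i w_i^{1/m}$ satisfies $\av{\nu}_Q\le C\prod_i(\essinf_Q w_i)^{1/m}$ for all cubes $Q$.
Li, Ombrosi and Picardi \cite{LiOPi} proved that
\begin{equation}\label{eq:multi}
  \Big\|\frac{\mathcal M(\vec f)}{v^m}\Big\|_{L^{1/m,\infty}(\nu v)}\le C\prod_{i=1}^m\|f_i\|_{L^1(w_i)}
\end{equation}
if all $w_i\in A_1$ and $v^m\in A_\infty$, and also if $\vec w\in A_{\vec 1}$ and $\nu v\in A_\infty$.
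They conjectured that $\vec w\in A_{\vec 1}$ and $v\in A_\infty$ are enough.
The next result disproves this, and decides the question for powers of a single weight.
Note that if $u\in A_1$, $\theta_i\ge0$ and $\sum_i\theta_i=m$, then $\vec w=(u^{\theta_1},\cdots,u^{\theta_m})\in A_{\vec1}$ and $\nu=u$.

\begin{Theorem}\label{thm:m4}
Suppose that $\theta_1,\cdots,\theta_m\ge0$ and $\theta_1+\cdots+\theta_m=m$.
Let $T$ be $\mathcal M$ or an $m$-linear Calder\'on--Zygmund operator in the sense of \cite{GT}.
If all $\theta_i>0$, then for $1\le p<\infty$, $u\in A_1$ and $v\in A_p$,
\[
  \Big\|\frac{T(\vec f)}{v^m}\Big\|_{L^{1/m,\infty}(uv)}\le C_{m,n,T}\,\Phi_p(u,v)^m\prod_{i=1}^m\theta_i^{-1}\|f_i\|_{L^1(u^{\theta_i})}.
\]
If some $\theta_i=0$, then there are $u,v\in A_1$ for which \eqref{eq:multi} fails with $\vec w=(u^{\theta_1},\cdots,u^{\theta_m})$.
\end{Theorem}

The method shares some tools with the work of Li, Moen and Sun \cite{LMS} on multilinear fractional operators.
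They move a sparse sum to the disjoint major subsets of its cubes, and use H\"older's inequality to exchange Lebesgue measure for the weights without losing any power of the characteristic (compare \cite{CMP2}).
In their mixed estimates, the $A_\infty$ constant enters as the Carleson constant of a sequence.
We apply the Carleson argument to the measure $|f|\,dx$ instead of a weight.
This is possible on each family of cubes where the ratio $v(Q)/\int_Q|f|$ is essentially constant.
Such a grouping was used in \cite{LiOP}, and related decompositions appear in \cite{CRR,DLR,NS}.
Each family costs a factor $[v]_{A_\infty}$.
The new point is that, up to geometric tails, only the ratios between $[v]_{A_\infty}$ and $[v]_{A_p}$ contribute.
The logarithm in \eqref{eq:dual} then disappears, because $b\log^+(B/b)\le B$ for all $b,B>0$.

\section{Proofs of Theorem~\ref{thm:m1}, Theorem~\ref{thm:m2} and Theorem~\ref{thm:m3}}
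In this section we prove the upper bounds. The lower bounds are given in Section~\ref{sec:ex}.
We work with $m$ functions throughout, since this requires no extra effort.

Let $\mathscr D$ be a dyadic grid. The associated maximal operator $M^{\mathscr D}$ has weak type $(1,1)$ with constant $1$, and has norm at most $2$ on $L^2$.
A family $\cS$ of cubes is $\eta$-sparse if there are pairwise disjoint sets $E(Q)\subset Q$, $Q\in\cS$, with $|E(Q)|\ge\eta|Q|$.
We fix a sufficiently small $\eta=\eta(m,n)\in(0,1)$.

Given $\vec f$, define
\[
  \mu(E):=\prod_{i=1}^m\Big(\int_E|f_i|\Big)^{1/m},\qquad
  \Lambda_r(\vec f,g):=\sup_{\cS}\sum_{Q\in\cS}\mu(Q)\av{g}_{r,Q},
\]
where the supremum is over all finite $\eta$-sparse families contained in some dyadic grid.
By H\"older's inequality, $\sum_j\mu(E_j)\le\mu(\bigcup_jE_j)$ for disjoint sets $E_j$.
We say that $T$ satisfies $(S_r)$ with constant $C_0$ if
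\[
  \int_{\bbR^n}|T(\vec f)|^{1/m}g\le C_0\Lambda_r(\vec f,g)
\]
for all bounded compactly supported $f_1,\cdots,f_m$ and $g\ge0$.
We use two known results.

\begin{Proposition}\label{prop:sparse}
\textup{(i)} The operator $\mathcal M$ and the $m$-linear Calder\'on--Zygmund operators satisfy $(S_1)$.
For $m=1$, so do Calder\'on--Zygmund operators with Dini kernels and their maximal truncations.

\textup{(ii)} Let $m=1$. If $\Omega\in L^\infty(S^{n-1})$, then $T_\Omega$ satisfies $(S_r)$ with constant $C_nr'\|\Omega\|_\infty$ for every $1<r<\infty$.
If $\Omega\in L^q(S^{n-1})$ with $1<q<\infty$, then $T_\Omega$ satisfies $(S_r)$ for every $q'<r<\infty$.
\end{Proposition}

The operators in (i) are bounded pointwise by finitely many sums $C\sum_{Q\in\cS}\prod_i\av{|f_i|}_Q\chi_Q$ over sparse families.
See \cite{DLP} for $\mathcal M$, \cite{CR,LN} for multilinear singular integrals, and \cite{HRT,La} for Dini kernels.
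This gives $(S_1)$, since $x\mapsto x^{1/m}$ is subadditive.
Part (ii) is \cite[Theorem A]{CCDO}.
General sparse families are reduced to dyadic ones by the usual shifted grids, see \cite{LN}.

\begin{Proposition}[{\cite[Theorem 2.3]{HP}}]\label{prop:RH}
There is a dimensional constant $\tau_n\ge1$ such that, for $u\in A_\infty$ and $\rho=1+1/(\tau_n[u]_{A_\infty})$, we have $\av{u}_{\rho,Q}\le2\av{u}_Q$ for every cube $Q$.
\end{Proposition}

In the next three lemmas, $\cS\subset\mathscr D$ is a finite $\eta$-sparse family and $v\in A_p$. We write
\[
  b:=[v]_{A_\infty},\qquad B:=[v]_{A_p}.
\]

\begin{Lemma}\label{lm:sums}
For every $R\in\mathscr D$,
\begin{align}
  \sum_{Q\in\cS,\,Q\subset R}v(Q)&\le\eta^{-1}b\,v(R),\label{eq:s1}\\
  \sum_{Q\in\cS,\,Q\subset R}\av{v^{1/2}}_Q^2|Q|&\le4\eta^{-1}v(R),\label{eq:s2}\\
  \sum_{Q\in\cS,\,Q\subset R}\av{v}_Q^{1/2}|Q|&\le2\eta^{-1}\av{v}_R^{1/2}|R|.\label{eq:s3}
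\end{align}
\end{Lemma}
\begin{proof}
Since $|Q|\le\eta^{-1}|E(Q)|$ and the sets $E(Q)$ are disjoint, the three sums are at most $\eta^{-1}$ times
\[
  \int_R M^{\mathscr D}(v\chi_R),\qquad\int_R\big(M^{\mathscr D}(v^{1/2}\chi_R)\big)^2,\qquad\int_R\big(M^{\mathscr D}(v\chi_R)\big)^{1/2},
\]
respectively. Apply the definition of $[v]_{A_\infty}$ to the first integral, the $L^2$ bound to the second, and Kolmogorov's inequality to the third.
\end{proof}

\begin{Lemma}\label{lm:G}
Let $\lambda\ge1$. There are sets $G_Q\subset Q$, $Q\in\cS$, such that
\begin{equation}\label{eq:G}
  |G_Q|\le2\eta^{-1}\lambda^{-1/(p+1)}|Q|\qquad\text{and}\qquad
  \sum_{Q\in\cS}\av{v}_Q\chi_{Q\setminus G_Q}\le\lambda Bv.
\end{equation}
\end{Lemma}
\begin{proof}
Put
\[
  H_Q:=\sum_{Q'\in\cS,\,Q'\subset Q}\av{v}_{Q'}\chi_{Q'},\qquad G_Q:=\{x\in Q:\,H_Q(x)>\lambda Bv(x)\}.
\]
Fix $x$. If there is a cube $Q\in\cS$ with $x\in Q\setminus G_Q$, take the largest one. Then the sum in \eqref{eq:G} at $x$ is at most $H_Q(x)\le\lambda Bv(x)$. This proves the second inequality.

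By subadditivity of the square root and \eqref{eq:s3}, we have $\av{H_Q^{1/2}}_Q\le2\eta^{-1}\av{v}_Q^{1/2}$.
Chebyshev's inequality and H\"older's inequality with the exponents $(p+1)/2$ and $(p+1)/(p-1)$ now give
\begin{align*}
  \frac{|G_Q|}{|Q|}
  &\le(\lambda B)^{-\frac1{p+1}}\big\langle H_Q^{\frac1{p+1}}v^{-\frac1{p+1}}\big\rangle_Q\\
  &\le(\lambda B)^{-\frac1{p+1}}\av{H_Q^{1/2}}_Q^{\frac2{p+1}}\av{v^{-1}}_{1/(p-1),Q}^{\frac1{p+1}}\\
  &\le2\eta^{-1}(\lambda B)^{-\frac1{p+1}}\Big(\av{v}_Q\av{v^{-1}}_{1/(p-1),Q}\Big)^{\frac1{p+1}}
  \le2\eta^{-1}\lambda^{-\frac1{p+1}}.\qedhere
\end{align*}
\end{proof}

Next we need a form of the Carleson embedding theorem. For a weight $u$, put
\[
  u_Q:=\essinf_Qu,\qquad N:=\int_0^\infty\mu(\{u>y\})\,dy.
\]
Notice that $N=\|f\|_{L^1(u)}$ when $m=1$.

\begin{Lemma}\label{lm:carleson}
Let $\mathcal F\subset\cS$ and $c_Q\ge0$. Suppose that $\sum_{Q\in\mathcal F,\,Q\subset R}c_Q\le D\mu(R)$ for every $R\in\mathcal F$. Then
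\[
  \sum_{Q\in\mathcal F}c_Qu_Q\le DN.
\]
\end{Lemma}
\begin{proof}
For $y>0$, the maximal cubes $R_j$ of $\{Q\in\mathcal F:\,u_Q>y\}$ are disjoint, and they are contained in $\{u>y\}$ up to a null set. Hence
\[
  \sum_{Q\in\mathcal F,\,u_Q>y}c_Q\le D\sum_j\mu(R_j)\le D\mu(\{u>y\}).
\]
Integrate over $y$.
\end{proof}

From now on we fix $1\le r<\rho\le\infty$ and assume that
\begin{equation}\label{eq:U}
  \av{u}_{\rho,Q}\le Uu_Q\qquad\text{for every cube }Q.
\end{equation}
Set
\[
  \ep:=\frac1r-\frac1\rho\in(0,1],\qquad K:=Ub\Big(\frac p\ep+\log^+\frac Bb\Big).
\]
Observe that $K$ does not change if $v$ is multiplied by a positive constant.

We record two consequences of \eqref{eq:U}. First, by H\"older's inequality, for every measurable set $G$,
\begin{equation}\label{eq:h1}
  \av{u\chi_G}_{r,Q}\le\Big(\frac{|G\cap Q|}{|Q|}\Big)^\ep Uu_Q.
\end{equation}
Second, for $0\le h\le u$ and $\lambda\ge1$,
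\begin{equation}\label{eq:h2}
  \av{h}_{r,Q}\le\lambda\av{h}_Q+\lambda^{-\ep}Uu_Q.
\end{equation}
To see this, define $\beta$ by $1/r=\beta+(1-\beta)/\rho$. Then $\ep\le\beta\le1$ and $\av{h}_{r,Q}\le\av{h}_Q^\beta(Uu_Q)^{1-\beta}$.
This product is at most $\lambda\av{h}_Q$ if $Uu_Q\le\lambda\av{h}_Q$, and it is at most $\lambda^{-\beta}Uu_Q$ otherwise.

The following lemma is the main step.

\begin{Lemma}\label{lm:main}
Suppose that $v\in A_p$, that \eqref{eq:U} holds, and that $\mathcal M(\vec f)^{1/m}\le v$ on a measurable set $E$. Then for every $0<\kappa\le1$,
\[
  \Lambda_r(\vec f,u\chi_E)\le\kappa\,uv(E)+C_{\eta,\kappa}KN.
\]
\end{Lemma}
\begin{proof}
Fix a finite $\eta$-sparse family $\cS\subset\mathscr D$. We may discard the cubes with $\mu(Q)=0$. For $l\in\bbZ$, define
\[
  \cS_l:=\{Q\in\cS:\,2^l\mu(Q)\le v(Q)<2^{l+1}\mu(Q)\},\qquad
  \Sigma_l:=\sum_{Q\in\cS_l}\mu(Q)\av{u\chi_E}_{r,Q}.
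\]
We have to estimate $\sum_l\Sigma_l$. For $R\in\cS_l$, \eqref{eq:s1} gives
\begin{equation}\label{eq:pack}
  \sum_{Q\in\cS_l,\,Q\subset R}\mu(Q)\le2^{-l}\eta^{-1}b\,v(R)\le2\eta^{-1}b\,\mu(R).
\end{equation}
By Lemma~\ref{lm:carleson}, it follows that
\begin{equation}\label{eq:one}
  \sum_{Q\in\cS_l}\mu(Q)u_Q\le2\eta^{-1}bN.
\end{equation}
Choose $l_0\in\bbZ$ with $3B/\kappa\le2^{l_0}<6B/\kappa$. We treat two ranges of $l$ separately.

(i).\, $l\le l_0$. Let $e_Q=|E\cap Q|/|Q|$. On $E\cap Q$ we have $\mu(Q)/|Q|\le\mathcal M(\vec f)^{1/m}\le v$.
Hence $e_Q(\mu(Q)/|Q|)^{1/2}\le\av{v^{1/2}}_Q$. By \eqref{eq:s2}, for $R\in\cS_l$,
\[
  \sum_{Q\in\cS_l,\,Q\subset R}e_Q^2\mu(Q)\le4\eta^{-1}v(R)\le8\eta^{-1}2^l\mu(R).
\]
Combining this with \eqref{eq:pack} by H\"older's inequality, we get
\begin{align*}
  \sum_{Q\in\cS_l,\,Q\subset R}e_Q^\ep\mu(Q)
  &\le\big(8\eta^{-1}2^l\big)^{\ep/2}\big(2\eta^{-1}b\big)^{1-\ep/2}\mu(R)\\
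  &\le4\eta^{-1}b\,(2^l/b)^{\ep/2}\mu(R).
\end{align*}
Apply \eqref{eq:h1} with $G=E$, and then Lemma~\ref{lm:carleson} with $c_Q=e_Q^\ep\mu(Q)$. Together with \eqref{eq:one}, this yields
\[
  \Sigma_l\le4\eta^{-1}Ub\,\min\{1,(2^l/b)^{\ep/2}\}\,N.
\]
The terms with $2^l\le b$ form a geometric series. There are at most $1+\log_2^+(6B/(\kappa b))$ terms with $b<2^l\le2^{l_0}$. Therefore
\begin{equation}\label{eq:low}
  \sum_{l\le l_0}\Sigma_l\le C_{\eta,\kappa}Ub\Big(\frac1\ep+\log^+\frac Bb\Big)N.
\end{equation}

(ii).\, $l=l_0+j$ with $j\ge1$. Let $\lambda=2^{j/4}$, and let $G_Q$ be the sets given by Lemma~\ref{lm:G} for this $\lambda$.
On $Q$ we have $\chi_E\le\chi_{G_Q}+\chi_{E\setminus G_Q}$. By \eqref{eq:h1}, \eqref{eq:G} and \eqref{eq:h2},
\[
  \av{u\chi_E}_{r,Q}\le\lambda\av{u\chi_{E\setminus G_Q}}_Q+3\eta^{-1}\lambda^{-\ep/(p+1)}Uu_Q.
\]
Since $\mu(Q)\le2^{-l}v(Q)$ for $Q\in\cS_l$, the second inequality in \eqref{eq:G} shows that
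\begin{align*}
  \lambda\sum_{Q\in\cS_l}\mu(Q)\av{u\chi_{E\setminus G_Q}}_Q
  &\le\lambda2^{-l}\int_E\Big(\sum_{Q\in\cS_l}\av{v}_Q\chi_{Q\setminus G_Q}\Big)u\\
  &\le\lambda^22^{-l}B\,uv(E)\le\frac\kappa3\,2^{-j/2}uv(E).
\end{align*}
Using \eqref{eq:one} for the remaining term, we obtain
\[
  \Sigma_{l_0+j}\le\frac\kappa3\,2^{-j/2}uv(E)+6\eta^{-2}\,2^{-j\ep/(4p+4)}UbN.
\]
Since $\sum_{j\ge1}2^{-j/2}<3$, it follows that
\begin{equation}\label{eq:high}
  \sum_{l>l_0}\Sigma_l\le\kappa\,uv(E)+C_\eta\,\frac p\ep\,UbN.
\end{equation}
Add \eqref{eq:low} and \eqref{eq:high}, and take the supremum over $\cS$.
\end{proof}

\begin{Lemma}\label{lm:general}
Suppose that $v\in A_p$, that \eqref{eq:U} holds, and that $T$ satisfies $(S_r)$ with constant $C_0$. Then
\[
  \Big\|\frac{|T(\vec f)|^{1/m}}{v}\Big\|_{L^{1,\infty}(uv)}\le C_{m,n}C_0KN.
\]
\end{Lemma}
\begin{proof}
Let $X_k=\{x:\,|x|\le k,\ u(x)\le k\}$. If $E\subset X_k$, then $u\chi_E$ is bounded with compact support and $uv(E)<\infty$.

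We first consider $F=\mathcal M(\vec f)^{1/m}$, which is a bounded function.
Let $C_1\ge1$ be a constant for which $\mathcal M$ satisfies $(S_1)$, and let $E=X_k\cap\{v<F\le2v\}$.
Since $\Lambda_1\le\Lambda_r$, Lemma~\ref{lm:main} with $2v$ in place of $v$ and $\kappa=1/(4C_1)$ gives
\[
  uv(E)\le\int Fu\chi_E\le C_1\Lambda_r(\vec f,u\chi_E)\le\frac12uv(E)+C_{m,n}KN.
\]
Absorbing the first term and letting $k\to\infty$, we get $uv(\{v<F\le2v\})\le C_{m,n}KN$.
The same inequality for the weights $2^jv$ shows that
\begin{equation}\label{eq:max}
  uv(\{F>v\})=\sum_{j\ge0}uv(\{2^jv<F\le2^{j+1}v\})\le C_{m,n}KN.
\end{equation}

Now let $E=X_k\cap\{|T(\vec f)|^{1/m}>C_0v\}\cap\{F\le v\}$. By $(S_r)$ and Lemma~\ref{lm:main} with $\kappa=1/2$,
\[
  uv(E)\le\frac1{C_0}\int|T(\vec f)|^{1/m}u\chi_E\le\Lambda_r(\vec f,u\chi_E)\le\frac12uv(E)+C_{m,n}KN.
\]
Absorb again, let $k\to\infty$ and use \eqref{eq:max}. We find that
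\[
  uv(\{|T(\vec f)|^{1/m}>C_0v\})\le C_{m,n}KN.
\]
The conclusion follows on replacing $v$ by $\lambda v/C_0$, $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m1}]
By Proposition~\ref{prop:sparse}, $T$ satisfies $(S_r)$ for some $r<\infty$ depending only on $T$.
Take $m=1$, $u=1$, $\rho=\infty$ and $U=1$. Then $\ep=1/r$, $N=\|f\|_{L^1}$ and
\[
  K=prb+b\log^+(B/b)\le C_nprB.
\]
Now apply Lemma~\ref{lm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m3}]
Let $\rho$ be as in Proposition~\ref{prop:RH}. Then \eqref{eq:U} holds with $U=2[u]_{A_1}$.
For the operators of Theorem~\ref{thm:m2} we take $r=1$. Then $1/\ep=1+\tau_n[u]_{A_\infty}$, so that
\begin{equation}\label{eq:K}
  K\le C_n\Phi_p(u,v),
\end{equation}
and Lemma~\ref{lm:general} applies.
For $T_\Omega$ we take $r=1+1/(2\tau_n[u]_{A_\infty})$. Since $r<\rho\le2$, we have $1/\ep\le8\tau_n[u]_{A_\infty}$, and \eqref{eq:K} still holds.
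In this case $C_0\le C_n\|\Omega\|_\infty[u]_{A_\infty}$ by Proposition~\ref{prop:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m2}]
Since $1\le[u]_{A_\infty}\le[u]_{A_1}$, $b\le C_nB$ and $b\log^+(B/b)\le B$, we have
$\Phi_p(u,v)\le C_np[u]_{A_1}^2[v]_{A_p}$. The upper bound therefore follows from Theorem~\ref{thm:m3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:m4}}
\begin{proof}
Suppose first that all $\theta_i>0$. Since $\sum_i\theta_i/m=1$, H\"older's inequality with respect to $dy/y$ gives
\begin{align*}
  N&=\int_0^\infty\prod_{i=1}^m\Big(y^{\theta_i}\int_{\{u>y\}}|f_i|\Big)^{1/m}\frac{dy}{y}\\
  &\le\prod_{i=1}^m\Big(\int_0^\infty y^{\theta_i-1}\int_{\{u>y\}}|f_i|\,dx\,dy\Big)^{1/m}
  =\prod_{i=1}^m\Big(\theta_i^{-1}\|f_i\|_{L^1(u^{\theta_i})}\Big)^{1/m}.
\end{align*}
The operator $T$ satisfies $(S_1)$ by Proposition~\ref{prop:sparse}.
Apply Lemma~\ref{lm:general} with $r=1$ and with $\rho$ and $U$ as in the proof of Theorem~\ref{thm:m3}.
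Using \eqref{eq:K} and taking $m$-th powers, we obtain the stated bound.

Next suppose that some $\theta_i=0$. Fix $0<\gamma<n$ and let
\[
  u(x)=(1+|x|)^{-\gamma},\qquad v(x)=(1+|x|)^{\gamma-n}.
\]
Both weights belong to $A_1$. For $R>2$, put
\[
  f_i(x)=\begin{cases}(1+|x|)^{\gamma\theta_i-n}\chi_{B(0,R)}(x),&\theta_i>0,\\ \chi_{B(0,1)}(x),&\theta_i=0.\end{cases}
\]
Then $\prod_i\|f_i\|_{L^1(u^{\theta_i})}\lesssim(\log R)^{m-1}$, with a constant independent of $R$.
If $1<|x|<R$ and $Q$ is the cube with center $0$ and side $4|x|$, then $\av{f_i}_Q\gtrsim|x|^{\gamma\theta_i-n}$ for every $i$.
Thus $\mathcal M(\vec f)(x)\gtrsim|x|^{m(\gamma-n)}\simeq v(x)^m$, and
\[
  \Big\|\frac{\mathcal M(\vec f)}{v^m}\Big\|_{L^{1/m,\infty}(uv)}\gtrsim\Big(\int_{1<|x|<R}\frac{dx}{(1+|x|)^n}\Big)^m\simeq(\log R)^m.
\]
Letting $R\to\infty$, we see that \eqref{eq:multi} fails.
\end{proof}

In this counterexample all $w_i=u^{\theta_i}$ belong to $A_1$ if $\gamma<n/m$, while $v^m\in A_1$ if $\gamma>n-n/m$.
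So neither of the two hypotheses in the first result of \cite{LiOPi} can be relaxed to the conjectured one, even if the other is kept.

\section{Examples}\label{sec:ex}
It remains to prove the sharpness assertions. They are all contained in the next result.
The idea of placing one singularity of $u$ in each annulus around the support of $f$ is close to the construction in \cite{LLOR} for $uv=1$.
In this section, implicit constants depend only on $n$.

\begin{Proposition}\label{prop:ex}
Let $s,t\ge1$ and $0\le L\le t$. There are weights $u$ and $v$, with $u=1$ if $s=1$, such that
\[
  [u]_{A_1}\lesssim s,\qquad[v]_{A_\infty}\lesssim t,\qquad[v]_{A_1}\lesssim2^Lt,
\]
and such that, for $f=\chi_{B(0,1)}$ and for $T$ equal to $M$ or to the Riesz transform $R_1$,
\[
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\gtrsim st(s+L)\|f\|_{L^1(u)}.
\]
\end{Proposition}

Recall that $[v]_{A_p}\le[v]_{A_1}$.
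The choice $L=0$ gives the lower bound in Theorem~\ref{thm:m2}, and the choice $L=0$, $s=1$ gives the one in Theorem~\ref{thm:m1}.
For Theorem~\ref{thm:m3}, the choice $L=0$, $t=1$, $s\to\infty$ shows that the first term in $\Phi_p$ is needed.
The choice $s=1$, $L=t\to\infty$ shows that the logarithmic term is needed.
Since $\mathcal M(f,\cdots,f)=(Mf)^m$ and $u=1$ on $B(0,1)$ in the construction below, the same weights show that the power $m$ of $\Phi_p$ in Theorem~\ref{thm:m4} is sharp.

\begin{proof}
For $k\ge1$, let $x_k=(4^k,0,\cdots,0)$, $d_k=4^{k-1}$ and $B_k=B(x_k,d_k)$.
The balls $2B_k$ are pairwise disjoint and do not meet $B(0,1)$.
For $x\in B_k$ and $y\in B(0,1)$, the first coordinate of $x-y$ and $|x-y|$ are both comparable to $4^k$. Hence
\begin{equation}\label{eq:Tf}
  |Tf(x)|\gtrsim4^{-kn},\qquad x\in B_k.
\end{equation}
Let $v_0(x)=|x|^{n/t-n}$. Then $[v_0]_{A_1}\lesssim t$, and $v_0\simeq4^{kn/t-kn}$ on $2B_k$.

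We begin with a way of adding singularities to an $A_1$ weight. Given $0\le\gamma<n$ and $1\le h_k\le\infty$, let
\begin{equation}\label{eq:g}
  g(x)=\begin{cases}\min\{h_k,(d_k/|x-x_k|)^\gamma\},&x\in B_k,\ k\ge1,\\1,&x\notin\bigcup_kB_k.\end{cases}
\end{equation}
We claim that, for $w_0=1$ and for $w_0=v_0$,
\begin{equation}\label{eq:claim}
  [w_0g]_{A_1}\lesssim\frac{n}{n-\gamma}[w_0]_{A_1}.
\end{equation}
Suppose first that a cube $Q$ lies in some $2B_k$. On $Q$, the weight $w_0$ is comparable to a constant and
\[
  g=\max\big\{1,\min\{h_k,(d_k/|x-x_k|)^\gamma\}\big\}.
\]
A truncation of this kind increases the $A_1$ constant of the power weight by a factor of at most $2$.
So $\av{w_0g}_Q\lesssim\frac n{n-\gamma}\essinf_Qw_0g$.
Suppose next that $Q$ lies in no $2B_k$. Then every $B_k$ that meets $Q$ satisfies $d_k\le\operatorname{diam}Q$, and hence lies in $Q^*=5\sqrt n\,Q$.
Since $\int_{B_k}w_0g\lesssim\frac n{n-\gamma}w_0(B_k)$, we get
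\[
  \int_Qw_0g\lesssim\frac n{n-\gamma}w_0(Q^*)\lesssim\frac n{n-\gamma}[w_0]_{A_1}|Q|\essinf_Qw_0.
\]
As $g\ge1$, this proves \eqref{eq:claim}.

Let $u$ be the function \eqref{eq:g} with $\gamma=n-n/s$ and all $h_k=\infty$.
Then $[u]_{A_1}\lesssim s$ and $\|f\|_{L^1(u)}=|B(0,1)|$. Integration in polar coordinates gives
\begin{equation}\label{eq:umass}
  u(\lambda B_k)=s\lambda^{n/s}|B_k|,\qquad0<\lambda\le1.
\end{equation}
The choice of $v$ depends on the size of $L$.

(i).\, $L\le2ns$. Let $J=\lfloor st\rfloor$. Take $g$ as in \eqref{eq:g} with $\gamma=n/2$, $h_k=4^{n(J-k)/t}$ for $k\le J$, and $h_k=1$ for $k>J$. Set
\[
  v=4^{-nJ/t}v_0g.
\]
By \eqref{eq:claim}, $[v]_{A_\infty}\le[v]_{A_1}\lesssim t$.
For $k\le J$, let $D_k=16^{-s}B_k$. On $D_k$ we have $(d_k/|x-x_k|)^{n/2}\ge4^{ns}\ge h_k$.
Thus $g=h_k$ and $v\simeq4^{-kn}$ on $D_k$.
By \eqref{eq:Tf}, $|Tf|/v\gtrsim1$ on $D_k$, and by \eqref{eq:umass}, $uv(D_k)\simeq s$. Therefore
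\[
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\gtrsim sJ\simeq s^2t\simeq st(s+L).
\]

(ii).\, $L>2ns$. Let $J=\lfloor tL/(2n)\rfloor\ge1$. Let $\psi=4^{-kn/t}$ on $B_k$ for $k\le J$, and $\psi=1$ elsewhere. Set
\[
  v=v_0\psi.
\]
Since $2^{-L}\le\psi\le1$, we have $[v]_{A_1}\lesssim2^Lt$.
For $k\le J$ we have $v\simeq4^{-kn}$ on $B_k$. Hence $|Tf|/v\gtrsim1$ on $B_k$ and $uv(B_k)\simeq s$, so that
\[
  \Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\gtrsim sJ\simeq stL\simeq st(s+L).
\]

We still have to check that $[v]_{A_\infty}\lesssim t$ in this case.
If $Q$ lies in some $2B_k$, then $v$ is comparable on $Q$ to a constant multiple of $\psi$.
The weak type $(1,1)$ inequality and $\av{\psi}_Q\ge2^{-L}$ give
\[
  \int_QM(\psi\chi_Q)\le\int_0^1\min\Big\{|Q|,\frac{C_n\psi(Q)}{y}\Big\}dy\lesssim(1+L)\psi(Q)\lesssim t\psi(Q).
\]
Suppose that $Q$ lies in no $2B_k$, and let $B_k$ meet $Q$.
Then $Q$ has side at least $d_k/\sqrt n$ and contains a point at distance $3d_k/2$ from $x_k$.
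So $Q\cap(2B_k\setminus B_k)$ contains a cube of side $d_k/(4\sqrt n)$, on which $v=v_0$.
It follows that $v_0(B_k)\lesssim v(Q\cap2B_k)$. Summing over such $k$, we get $v_0(Q)\lesssim v(Q)$. Consequently,
\[
  \int_QM(v\chi_Q)\le\int_QMv_0\le[v_0]_{A_1}v_0(Q)\lesssim t\,v(Q).\qedhere
\]
\end{proof}

\end{document}
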